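# DEGREES OF SUBSETS OF AN UNCOUNTABLE CARDINAL: THE CONE THEOREM ALWAYS FAILS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that for every uncountable cardinal $\lambda$, some set of Zermelo degrees in $L(\mathcal P(\lambda))$ neither contains a cone nor is disjoint from one. This confirms Shi's conjecture on degree determinacy. For singular $\lambda$, of any cofinality, we obtain such a set for every reducibility given by $\lambda$ reduction procedures.

## Annotated Content

**§0 Introduction**

> [The conjecture, the cases known before, the results and the notation.]

**§1 Minimal models and their hulls**

> [To $a\subseteq\lambda$ we attach a tower of minimal models. The main point is 1.4: sufficiently large hulls in this tower depend only on the degree of $a$, and a jump shifts the tower.]

**§2 Singular cardinals**

> [The hulls give functions on $\mathrm{cf}(\lambda)$ which are canonical modulo the co-bounded filter. We collapse them by a ladder system and take a rank. The rank is a degree invariant with values below some $\theta<\lambda$, and it is unbounded in $\theta$ on every cone.]

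**§3 Regular cardinals**

> [Here the hulls give a club, canonical up to a bounded set. By forcing over a minimal model we put its non-limit points into a prescribed stationary set.]

## §0 Introduction

By Martin [Ma], under AD every set of Turing degrees contains a cone or is disjoint from one. Under the axiom $I_0(\lambda)$ the model $L(V_{\lambda+1})$ resembles $L(\mathbb R)$ under AD in many ways, so one may ask for a cone theorem for subsets of $\lambda$. Shi [Shi] studied this question for the Zermelo degrees (see 0.4), calling the cone theorem *degree determinacy*. He conjectured that ZFC proves:

$(*)$ for every uncountable cardinal $\lambda$, degree determinacy for the Zermelo degrees at $\lambda$ fails in $L(\mathcal P(\lambda))$.

Choice in $V$ does not settle this, since $L(\mathcal P(\lambda))$ may have no well ordering of $\mathcal P(\lambda)$. The following was known.

- If $\lambda$ is a singular strong limit of uncountable cofinality, then $L(\mathcal P(\lambda))$ satisfies choice by Shelah [Sh 497, §4], so the conjecture holds at $\lambda$. Earlier, Friedman [Fr] had shown that in $L$ the $\aleph_{\omega_1}$-degrees above $0'$ are well ordered.
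- At countable cofinality, [Shi] proves the conjecture in certain fine structural models. It also proves it from $I_0(\lambda)$ together with an extra assumption on the critical point of the embedding.

We claim no novelty for regular $\lambda$ with $2^{<\lambda}=\lambda$, which is also discussed in [Shi]. As far as we know, the case of countable cofinality remained open, even under $I_0(\lambda)$ alone. We prove $(*)$ with no assumption on cofinality or cardinal arithmetic.

**Theorem 0.1** [ZFC] *Let $\lambda$ be an uncountable cardinal and $\theta<\lambda$. Then there are $\theta$ pairwise disjoint subsets of $\mathcal P(\lambda)$, each invariant and cofinal for $\le_Z$, and each $\Delta_1$-definable with parameters over $H(\lambda^+)$. In particular $(*)$ holds.*

At singular cardinals the choice of reducibility hardly matters.

**Theorem 0.2** [ZFC] *Assume:*

*(a) $\lambda$ is singular and $\theta<\lambda$;*

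*(b) $\Phi_\xi:\mathcal P(\lambda)\to\mathcal P(\lambda)$ for $\xi<\lambda$, and $P=\{(\xi,\zeta,b):\zeta\in\Phi_\xi(b)\}$;*

*(c) $\le$ is a reducibility, and $a\le b$ implies $a=\Phi_\xi(b)$ for some $\xi<\lambda$.*

*Then there are $\theta$ pairwise disjoint sets, each invariant and cofinal for $\le$, and each $\Delta_1$-definable with parameters over $(H(\lambda^+),\in,P)$.*

The method for singular $\lambda$ comes from [Sh 497, §3, §4], which builds on Galvin and Hajnal [GH]. There a subset of $\lambda$ is traded for a function on $\mathrm{cf}(\lambda)$ with values below $\lambda$, and a rank turns the class of the function modulo a filter into an ordinal. A ladder system $e$ on $\lambda$, applied in each coordinate, then carries choice from below $\lambda$ upward. In particular, our function $i\mapsto\mathrm{otp}(e(g(i))\cap f(i))$ is the collapse used in the proof of Lemma 4.3 there.

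Those ranks need $\aleph_1$-complete filters, and hence uncountable cofinality. We obtain an uncountable cofinality from another source, by iterating the jump $\theta>\mathrm{cf}(\lambda)$ times. The collapsed function then has values below $\theta$, and its lower limit serves as a rank even when $\mathrm{cf}(\lambda)=\aleph_0$.

Measuring a hull by its suprema below regular cardinals is standard in pcf theory [Sh-g], and is close to the growth functions of [Fr]. Controlling an invariant of a degree by forcing, as in §3, goes back to Sacks [Sa].

We assume the basic facts on relative constructibility and forcing (see [J]). Forcing is applied to transitive models of $ZF^-$ with a definable well ordering, where the usual theory is valid (see [GJ]).

**Notation 0.3** The letters $a,b$ denote subsets of $\lambda$, and
$$a\oplus b=\{2\xi:\xi\in a\}\cup\{2\xi+1:\xi\in b\}.$$
$ZF^-$ is ZF without Power Set, formulated with Collection.

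We say that $p\subseteq\lambda$ *codes* $y$ if one formula defines $y$ from $p,\lambda$ in every transitive model of $ZF^-$ containing them. Any finitely many members of $H(\lambda^+)$ are coded by a single $p$. In particular $H(\lambda^+)\in L(\mathcal P(\lambda))$.

**Definition 0.4**

1. A *reducibility* is a quasi order $\le$ on $\mathcal P(\lambda)$ such that $b\le a\oplus b$ for all $a,b$. A *cone* is a set of the form $\{a:b\le a\}$.
2. $X\subseteq\mathcal P(\lambda)$ is *invariant* if it is a union of degrees, and *cofinal* if it meets every cone. Thus the cone theorem says that no two invariant cofinal sets are disjoint.
3. Fix $w\subseteq\lambda$. When $|H(\lambda)|=\lambda$ one lets $w$ code a well ordering of $H(\lambda)$, but we allow any $w$. Let $Z[b]$ be the least $L_\alpha[w,b]$ with $\alpha>\lambda$ which satisfies Zermelo set theory. Put $a\le_Z b$ if $a\in Z[b]$ (equivalently, $Z[a]\subseteq Z[b]$). The degrees of $\le_Z$ are the *Zermelo degrees*.

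## §1 Minimal models and their hulls

We work with a reducibility coarser than $\le_Z$, whose models satisfy $ZF^-$. By 1.5 this loses nothing.

**Hypothesis 1.1** $\lambda$ is an uncountable cardinal, $p\subseteq\lambda$, and $P\subseteq\lambda\times\lambda\times\mathcal P(\lambda)$. Every model carries the restriction of $P$ as a predicate, which may occur in definitions and in the schemes of $ZF^-$. For Theorem 0.1 we take $P=\emptyset$.

**Definition 1.2**

1. $\bar a=p\oplus a$, and $L^a_\beta=L_\beta[P,\bar a]$.
2. $\beta$ is *$a$-good* if $\beta>\lambda$ and $L^a_\beta\models ZF^-+{}$"$\lambda^{+\omega}$ exists".
3. $\beta_\xi(a)$ is the $\xi$-th $a$-good ordinal, $M_\xi(a)=L^a_{\beta_\xi(a)}$, and $M(a)=M_0(a)$.
4. For $\nu\le\lambda$, $H^\nu_\xi(a)$ is the set of elements definable in $M_\xi(a)$ from $\lambda$, $\bar a$ and finitely many ordinals below $\nu$. Since $M_\xi(a)$ has a well ordering definable from $\bar a$, we have $H^\nu_\xi(a)\prec M_\xi(a)$.
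5. $X\subseteq\mathcal P(\lambda)$ is *$M$-invariant* if $a\in X$ and $M(a)=M(b)$ imply $b\in X$. It is *$M$-cofinal* if for every $b$ there is $a\in X$ with $b\in M(a)$.

**Observation 1.3**

1. *The $a$-good ordinals are unbounded in $\lambda^+$.*
2. *If $\beta$ is $a$-good and $b\in L^a_\beta$, then $\beta$ is $b$-good and $L^b_\beta\subseteq L^a_\beta$. Hence $b\in M(a)$ iff $M(b)\subseteq M(a)$.*
3. *If $\xi<\zeta$, then $M_\xi(a)$ is an element of $M_\zeta(a)$, definable there from $\xi,\lambda,\bar a$.*
4. *If $\xi<\lambda$, then $M_\xi(a)=H^\lambda_\xi(a)$.*
5. *If $\eta<\lambda$ is a successor ordinal, then for every $a$ there is $b$ with $M(b)=M_\eta(a)$.*

*Proof.* Suppose $\beta$ is $a$-good and $\lambda\cup\{\lambda,\bar a\}\subseteq N\prec L^a_\beta$. The transitive collapse of $N$ fixes $\lambda$ and each subset of $\lambda$ in $N$, so it respects $P$. By condensation, $N$ collapses to $L^a_{\beta'}$ for some $a$-good $\beta'$.

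1) The ordinal $\lambda^{+\omega+1}$ is $a$-good. Apply the above to submodels of size $\lambda$ which include a given ordinal below $\lambda^+$.

2) $L^b_\beta$ is the class $L[P,\bar b]$ as computed in $L^a_\beta$, so it satisfies $ZF^-$. The cardinals of $L^a_\beta$ remain cardinals in it.

3) Being $a$-good is absolute for these models.

4) The model $M_\xi(a)$ satisfies "for each $\zeta<\xi$ there is a $\zeta$-th $a$-good ordinal, but there is no $\xi$-th". The collapse $L^a_{\beta'}$ of $H^\lambda_\xi(a)$ satisfies the same, so $\beta'=\beta_\xi(a)$. Every element of this collapse is definable in it from $\lambda,\bar a$ and ordinals below $\lambda$.

5) Let $\eta=\zeta+1$. By (3) and (4), $M_\zeta(a)$ has cardinality $\lambda$ in $M_\eta(a)$. So some $t\subseteq\lambda$ in $M_\eta(a)$ codes a well ordering of type $\beta_\zeta(a)$. Let $b=a\oplus t$.

By (2), $\beta_\eta(a)$ is $b$-good. Conversely, any $b$-good ordinal is $a$-good by (2), and it exceeds the order type of $t$. So $\beta_0(b)=\beta_\eta(a)$, and the two models coincide by (2). ∎

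**Claim 1.4** *Assume $\eta<\lambda$ and $M(b)=M_\eta(a)$. Then there is $\mu<\lambda$ such that*
$$H^\nu_\xi(b)=H^\nu_{\eta+\xi}(a)\qquad\text{whenever }\xi<\lambda\text{ and }\mu\le\nu<\lambda .$$

**Remark 1.4A** What matters is that one $\mu$ works for all $\xi$. The case $\eta=0$ will give invariance.

*Proof.* By 1.3(2), an ordinal $\beta\ge\beta_0(b)=\beta_\eta(a)$ is $a$-good iff it is $b$-good, and in that case $L^a_\beta=L^b_\beta$. So $M_\xi(b)=M_{\eta+\xi}(a)$ for all $\xi$. By 1.3(4), choose $\mu\in(\eta,\lambda)$ such that
$$\bar b\in H^\mu_\eta(a)\quad\text{and}\quad\bar a\in H^\mu_0(b).$$

Let $\xi>0$. By 1.3(3), the model $M_\eta(a)=M_0(b)$ belongs to both $H^\mu_{\eta+\xi}(a)$ and $H^\mu_\xi(b)$. Evaluating the two definitions inside this model gives
$$\bar b\in H^\mu_{\eta+\xi}(a)\quad\text{and}\quad\bar a\in H^\mu_\xi(b).$$
For $\xi=0$ these hold by the choice of $\mu$. So for $\nu\ge\mu$, each of the two hulls contains the generators of the other, and they are hulls in the same model. ∎

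**Claim 1.5**

1. *Let $\le$ be a reducibility such that $a\le b$ implies $a\in M(b)$. Then every $M$-invariant, $M$-cofinal set is invariant and cofinal for $\le$.*
2. *The assumption of (1) holds for $\le_Z$ if $p$ codes $w$.*
3. *It also holds if $\le$ and $P$ are as in 0.2.*

*Proof.* 1) Let $X$ be such a set. If $a\le b\le a$, then $M(a)=M(b)$ by 1.3(2), so $X$ is invariant. Given $b$, take $a\in X$ with $b\in M(a)$. Then $M(a\oplus b)=M(a)$, so $a\oplus b\in X$, and $b\le a\oplus b$.

2) Work in $M(b)$, which contains $w$, and let $\gamma$ be its $\lambda^{+\omega}$. Let $\nu\in[\lambda,\gamma)$ be a cardinal. By condensation, every subset of $L_\nu[w,b]$ in $L[w,b]$ lies in $L_{\nu^+}[w,b]$. Hence $L_\gamma[w,b]$ satisfies Separation and Power Set, so it is a model of Zermelo set theory. Thus $Z[b]\subseteq L_\gamma[w,b]\subseteq M(b)$.

3) We have $\Phi_\xi(b)=\{\zeta<\lambda:(\xi,\zeta,b)\in P\}$, which lies in $M(b)$ by Separation. ∎

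## §2 Singular cardinals

**Hypothesis 2.0** In addition to 1.1:

(a) $\kappa=\mathrm{cf}(\lambda)<\theta<\lambda$, and $\theta$ is regular;

(b) $\langle\mu_i:i<\kappa\rangle$ is an increasing sequence of cardinals with limit $\lambda$, and $\mu_0\ge\theta$;

(c) for each $\delta<\lambda$ of cofinality $\theta$, $e(\delta)$ is an unbounded subset of $\delta$ of order type $\theta$;

(d) $p$ codes $\theta$, $e$ and $\langle(\mu_i,\mu_i^+):i<\kappa\rangle$.

**Definition 2.1** For $a\subseteq\lambda$, $i<\kappa$ and $\xi<\theta$ let
$$f^a_\xi(i)=\sup\big(H^{\mu_i}_\xi(a)\cap\mu_i^+\big),\qquad g^a(i)=\sup_{\xi<\theta}f^a_\xi(i).$$

**Observation 2.2** *For each $i<\kappa$, the sequence $\langle f^a_\xi(i):\xi<\theta\rangle$ is strictly increasing. Moreover $g^a(i)<\mu_i^+$ and $\mathrm{cf}(g^a(i))=\theta$.*

*Proof.* Each $H^{\mu_i}_\xi(a)$ has cardinality $\mu_i$, so $f^a_\xi(i)<\mu_i^+$.

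Let $\xi<\zeta<\theta$. Since $i,\xi<\mu_i$, the hull $H^{\mu_i}_\zeta(a)$ contains $M_\xi(a)$ by 1.3(3), and it contains $\mu_i$ and $\mu_i^+$ by 2.0(d). The set $H^{\mu_i}_\xi(a)$ is definable in $M_\zeta(a)$ from these, $\lambda$ and $\bar a$. Therefore
$$f^a_\xi(i)+1\in H^{\mu_i}_\zeta(a)\cap\mu_i^+,$$
and so $f^a_\xi(i)<f^a_\zeta(i)$. The rest follows because $\theta$ is regular and $\theta\le\mu_i$. ∎

**Definition 2.3** For $i<\kappa$ and $\xi<\theta$ let
$$c^a_\xi(i)=\mathrm{otp}\big(e(g^a(i))\cap f^a_\xi(i)\big).$$
The *rank* of $a$ is
$$r(a)=\liminf_{i<\kappa}c^a_0(i)=\sup_{j<\kappa}\ \min_{j\le i<\kappa}c^a_0(i).$$

**Lemma 2.4**

1. *$r(a)<\theta$.*
2. *If $\eta<\theta$ and $M(b)=M_\eta(a)$, then $r(b)=\liminf_{i<\kappa}c^a_\eta(i)$.*
3. *If $M(a)=M(b)$, then $r(a)=r(b)$.*
4. *For every $a$ and every $\zeta<\theta$ there is $b$ with $a\in M(b)$ and $r(b)>\zeta$.*
5. *For each $\zeta<\theta$, the set $\{a:r(a)=\zeta\}$ is $\Delta_1$ over $(H(\lambda^+),\in,P)$ in the parameters $p,\lambda,\zeta$.*

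*Proof.* 1) By 2.2, $f^a_0(i)<g^a(i)$, so $c^a_0(i)<\theta$. Now use that $\theta$ is regular and greater than $\kappa$.

2) Let $\mu$ be as in 1.4, and consider any $i$ with $\mu_i\ge\mu$. Then
$$f^b_\xi(i)=f^a_{\eta+\xi}(i)\qquad\text{for all }\xi<\theta .$$
Since $\eta+\theta=\theta$, it follows that $g^b(i)=g^a(i)$. So $a$ and $b$ use the same ladder at the coordinate $i$, and $c^b_0(i)=c^a_\eta(i)$. This holds for all large enough $i<\kappa$, so the lower limits agree.

3) This is (2) with $\eta=0$.

4) Fix $i<\kappa$. The sequence $\langle f^a_\xi(i):\xi<\theta\rangle$ increases to $g^a(i)$, and $e(g^a(i))$ has order type $\theta$. So there is $\eta_i<\theta$ such that $c^a_\xi(i)>\zeta$ for all $\xi\in[\eta_i,\theta)$.

As $\kappa<\theta=\mathrm{cf}(\theta)$, some successor ordinal $\eta<\theta$ is above every $\eta_i$. By 1.3(5), take $b$ with $M(b)=M_\eta(a)$. Then $a\in M(b)$, and $r(b)>\zeta$ by (2).

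5) The value $r(a)$ is computed correctly by any transitive model of $ZF^-$ which contains $\bar a$ and $M_\xi(a)$ for all $\xi<\theta$. The model $M_\theta(a)$ is one such, and it lies in $H(\lambda^+)$ by 1.3(1). So both $r(a)=\zeta$ and $r(a)\ne\zeta$ are $\Sigma_1$. ∎

**Conclusion 2.5** *For unboundedly many $\zeta<\theta$, the set $X_\zeta=\{a:r(a)=\zeta\}$ is $M$-invariant and $M$-cofinal.*

*Proof.* Each $X_\zeta$ is $M$-invariant by 2.4(3). Let $R$ be the set of $\zeta<\theta$ for which $X_\zeta$ is $M$-cofinal.

For $\zeta\in\theta\setminus R$ choose $a_\zeta$ such that no $b\in X_\zeta$ has $a_\zeta\in M(b)$. Let $a$ code the sequence $\langle a_\zeta:\zeta\in\theta\setminus R\rangle$. Then $a\in M(b)$ implies $r(b)\in R$. By 2.4(4), $R$ is unbounded in $\theta$. ∎

*Proof of Theorem 0.2, and of Theorem 0.1 for singular $\lambda$.* Increase $\theta$ to a regular cardinal in $(\mathrm{cf}(\lambda),\lambda)$. Choose $\langle\mu_i:i<\kappa\rangle$, $e$ and $p$ as in 2.0. For Theorem 0.1 let $P=\emptyset$ and let $p$ code $w$ as well. Now apply 2.5, 2.4(5) and 1.5. ∎

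For a strong limit we can say more: the degrees have a definable parity, which the jump reverses. This applies in particular under $I_0(\lambda)$.

**Claim 2.6** [$\lambda$ strong limit] *There is an $M$-invariant set $X$, definable with parameters over $(H(\lambda^+),\in,P)$, such that*
$$M(b)=M_1(a)\quad\text{implies}\quad(a\in X\iff b\notin X).$$

*Proof.* Let $Q$ be the set of strictly increasing $\omega$-sequences of ordinals which are bounded in $\lambda$. Then $|Q|=\lambda$. For $s\in Q$, let $s^{[m]}$ be $s$ with its first $m$ terms removed. There is $F:Q\to2$ with $F(s^{[1]})\ne F(s)$ for all $s$.

[Why? Use the familiar colouring: choose one $t$ in each class of sequences with a common tail, and let $F(s)\equiv m+n\pmod 2$ when $s^{[m]}=t^{[n]}$. This is well defined because the sequences are one-to-one.]

Let $U$ be an ultrafilter on $\kappa$ containing the co-bounded sets. Both $F$ and $U$ belong to $H(\lambda^+)$. Put $s^a_i=\langle f^a_n(i):n<\omega\rangle$, and
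$$X=\{a:\{i<\kappa:F(s^a_i)=0\}\in U\}.$$
If $m<2$ and $M(b)=M_m(a)$, then 1.4 gives $s^b_i=(s^a_i)^{[m]}$ for all large enough $i$. The case $m=0$ gives invariance, and the case $m=1$ gives the displayed equivalence. ∎

## §3 Regular cardinals

When $\lambda$ is regular there is no room for $\theta$ between $\mathrm{cf}(\lambda)$ and $\lambda$. On the other hand, we can now build generic subsets of $\lambda$ over the minimal models.

**Hypothesis 3.0** In addition to 1.1:

(a) $\lambda$ is regular and $P=\emptyset$;

(b) $\langle S_\zeta:\zeta<\lambda\rangle$ is a sequence of pairwise disjoint stationary subsets of $\{\delta<\lambda:\mathrm{cf}(\delta)=\aleph_0\}$ (it exists by Solovay's splitting theorem, see [J]);

(c) for each $\delta<\lambda$ of cofinality $\aleph_0$, $e(\delta)$ is an unbounded subset of $\delta$ of order type $\omega$;

(d) $p$ codes $e$ and $\langle S_\zeta:\zeta<\lambda\rangle$.

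**Definition 3.1**

1. $C(a)=\{\delta<\lambda:H^\delta_0(a)\cap\lambda=\delta\}$. This is a club of $\lambda$.
2. $Y_\zeta$ is the set of $a$ such that every large enough non-limit point of $C(a)$ belongs to $S_\zeta$.

**Observation 3.2** *The sets $Y_\zeta$ are pairwise disjoint, $M$-invariant, and $\Delta_1$ with parameters over $H(\lambda^+)$.*

*Proof.* They are disjoint because the $S_\zeta$ are. If $M(a)=M(b)$, then $C(a)$ and $C(b)$ agree on a final segment of $\lambda$, by 1.4. Finally, whether $a\in Y_\zeta$ is computed correctly by any transitive model of $ZF^-$ containing $M(a)$ as an element, for example $M_1(a)$. ∎

**Lemma 3.3** *For every $b$ and every $\zeta<\lambda$ there is $a$ such that $b\in M(a)$ and all non-limit points of $C(a)$ belong to $S_\zeta$.*

*Proof.* Write
$$M=M(b),\quad x=\bar b,\quad C=C(b),\quad N_\delta=H^\delta_0(b),\quad S=S_\zeta.$$
By 1.3(4), $M$ is the union of the increasing continuous chain $\langle N_\delta:\delta\in C\rangle$. Let $\mathbb P$ be the set of binary sequences of length less than $\lambda$ which belong to $M$, ordered by extension. We write $\lg(\sigma)$ for the length of $\sigma$.

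**Step A: preliminaries.** Let $\delta\in C$. Each $\sigma\in\mathbb P\cap N_\delta$ has length less than $\delta$. The transitive collapse of $N_\delta$ fixes these $\sigma$ and the ordinals below $\delta$. It sends $\lambda$ to $\delta$ and $x$ to $x\cap\delta$. By condensation its range is
$$\bar N_\delta=L_\gamma[x\cap\delta]\quad\text{for some }\gamma<\lambda,$$
and so $\bar N_\delta\in M$.

It follows that $\mathbb P\subseteq\bigcup_{\gamma,\delta<\lambda}L_\gamma[x\cap\delta]$. Hence $\mathbb P\in M$, and in $M$ it has cardinality $\lambda$ and is $(<\lambda)$-closed.

Fix a recursive list of all formulas. For $n<\omega$ and $\epsilon<\lambda$, let $\mathcal D_{n,\epsilon}$ be the family of dense open subsets of $\mathbb P$ which are definable in $M$, by one of the first $n$ formulas, from $\lambda$, $x$ and ordinals below $\epsilon$. This family belongs to $M$ and has cardinality less than $\lambda$ there. So its intersection is dense.

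For $\sigma\in\mathbb P$ with $\lg(\sigma)<\epsilon$, let $\tau_n(\sigma,\epsilon)$ be the first condition, in the canonical well ordering of $M$, which extends $\sigma$, is zero on $[\lg(\sigma),\epsilon)$, has length at least $\epsilon$, and lies in every member of $\mathcal D_{n,\epsilon}$. For each $n$ the function $\tau_n$ is definable in $M$ from $\lambda,x$, by a formula which depends recursively on $n$. Therefore:

$(*)_1$ if $\epsilon\in C$, $\sigma\in\mathbb P\cap N_\epsilon$ and $\epsilon^*=\min(C\setminus(\epsilon+1))$, then $\tau_n(\sigma,\epsilon)\in N_{\epsilon^*}$. In particular its length is less than $\epsilon^*$.

**Step B: the construction.** By induction on $j<\lambda$ we choose an increasing continuous sequence of ordinals $\delta_j$, and an increasing continuous sequence of conditions $\rho_j\in\mathbb P$ with $\lg(\rho_j)=\delta_j$. We start with $\delta_0=0$ and $\rho_0=\emptyset$, and we require:

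(i) $\delta_j\in C$ for $j>0$, and $\delta_{j+1}\in S$;

(ii) if $j>0$ and $D\in N_{\delta_j}$ is a dense open subset of $\mathbb P$, then some initial segment of $\rho_j$ lies in $D\cap N_{\delta_j}$;

(iii) if $\epsilon\in C\cap(\delta_j,\delta_{j+1})$, then $\rho_{j+1}$ is zero on $[\gamma,\epsilon)$ for some $\gamma<\epsilon$.

At limit $j$ take unions. Then (i) and (ii) are preserved, by the continuity of the chain $\langle N_\delta\rangle$.

Given $\rho_j\in\mathbb P$, let $\delta=\delta_{j+1}$ be the least limit point of $C$ such that $\delta\in S$ and $\rho_j\in N_\delta$. It exists because $S$ is stationary. Put $\sigma_0=\rho_j$.

Given $\sigma_n\in\mathbb P\cap N_\delta$, let $\epsilon_n$ be the least member of $C$ above the $n$-th element of $e(\delta)$ such that $\sigma_n\in N_{\epsilon_n}$. Then $\epsilon_n<\delta$. Put
$$\sigma_{n+1}=\tau_n(\sigma_n,\epsilon_n).$$
By $(*)_1$, $\sigma_{n+1}\in N_\delta$. Finally let $\rho_{j+1}=\bigcup_n\sigma_n$, which has length $\delta$.

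Clause (ii) holds for $j+1$. [Why? Each dense open $D\in N_\delta$ belongs to $\mathcal D_{n,\epsilon_n}$ for large enough $n$, and then $\sigma_{n+1}\in D$.]

Clause (iii) holds. [Why? Such an $\epsilon$ lies in $(\lg(\sigma_n),\lg(\sigma_{n+1})]$ for some $n$. By $(*)_1$ we have $\epsilon\le\epsilon_n$, so $\gamma=\lg(\sigma_n)$ works.]

For the induction to continue, we must also check that $\rho_j\in M$ for every $j>0$, whether successor or limit. All conditions used before $\rho_j$ is formed belong to $N_{\delta_j}$. By elementarity and Step A, the following objects are obtained from $(\bar N_{\delta_j},\delta_j,x\cap\delta_j)$ by the same definitions as from $(M,\lambda,x)$:

- the set $C\cap\delta_j$;
- the sequence $\langle\mathbb P\cap N_\epsilon:\epsilon\le\delta_j\rangle$;
- the sequence of the restrictions of the functions $\tau_n$ to $N_{\delta_j}$.

The model $\bar N_{\delta_j}$ is a set in $M$, so its satisfaction relation is in $M$, and hence so are these objects. Also $S,e\in M$ by 3.0(d). The construction up to $\rho_j$ uses nothing else, so it can be carried out in $M$. Thus $\rho_j\in M$.

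**Step C: the new minimal model.** Let $G=\bigcup_{j<\lambda}\rho_j$, identified with a subset of $\lambda$, and let $a=b\oplus G$. By (ii), the proper initial segments of $G$ form a $\mathbb P$-generic filter over $M$. So $M[G]\models ZF^-$. Since $|\mathbb P|=\lambda$ in $M$, the cardinals of $M$ above $\lambda$ are preserved.

We have $M[G]=L^a_{\beta_0(b)}$. [Why? The right side is an inner model of $M[G]$ satisfying $ZF^-$, and it contains $x$ and $G$. So it contains every name in $M$ together with its value.]

Thus $\beta_0(b)$ is $a$-good. By 1.3(2) no smaller ordinal is $a$-good, so $M(a)=M[G]$. In particular $b\in M(a)$.

**Step D: $C(a)=\{\delta_j:0<j<\lambda\}$.** The model $M$ is the class $L[x]$ of $M[G]$. So $N_\delta\subseteq H^\delta_0(a)$ for every $\delta$, and therefore $C(a)\subseteq C$.

Suppose $\epsilon\in C\cap(\delta_j,\delta_{j+1})$, and let $\gamma<\epsilon$ be as in (iii). By genericity $G$ is unbounded in $\lambda$. The ordinal $\min(G\setminus\gamma)$ belongs to $H^\epsilon_0(a)\cap\lambda$ and is at least $\epsilon$. So $\epsilon\notin C(a)$.

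Now let $\delta=\delta_j$ with $j>0$, and let $\gamma\in H^\delta_0(a)\cap\lambda$. Say $\varphi$ defines $\gamma$ in $M[G]$ from $\lambda$, $x$, $G$ and a finite sequence $\vec\xi$ of ordinals below $\delta$. Let $D$ be the set of conditions which either force that $\varphi$ defines no ordinal below $\lambda$ from these parameters, or decide which such ordinal it defines.

The set $D$ is dense open, and it is definable in $M$ from $\lambda,x,\vec\xi$. So $D\in N_\delta$. By (ii), some initial segment $\sigma$ of $G$ lies in $D\cap N_\delta$, and $\sigma$ must force that $\varphi$ defines $\gamma$. Hence $\gamma$ is definable in $M$ from $\sigma,\lambda,x,\vec\xi$, so $\gamma\in N_\delta\cap\lambda=\delta$. This shows $\delta\in C(a)$.

So the non-limit points of $C(a)$ are exactly the ordinals $\delta_{j+1}$, and these belong to $S$ by (i). ∎

**Conclusion 3.4** *Theorem 0.1 holds for regular $\lambda$, even with $\theta=\lambda$.*

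*Proof.* Choose $p$ as in 3.0, coding $w$ as well. By 3.2 and 3.3, the sets $Y_\zeta$ for $\zeta<\lambda$ are pairwise disjoint, $M$-invariant, $M$-cofinal and $\Delta_1$. Apply 1.5. ∎

Together with §2, this proves the first assertion of Theorem 0.1 for every uncountable $\lambda$. Take two of the sets. They belong to $L(\mathcal P(\lambda))$, since they are definable over $H(\lambda^+)$, and invariance and cofinality are absolute to that model. The first set meets every cone, and it contains none because the second set also meets every cone. So $(*)$ holds.

**Concluding Remark.** Step C of 3.3 uses that the minimal models are compatible with forcing, which need not be true for an arbitrary predicate $P$. We do not know whether Theorem 0.2 holds for regular uncountable $\lambda$.
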